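\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Phase space quantum mechanics of a free particle and of the hydrogen atom in an arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The star-eigenvalue equations for a free particle in $d\geq2$ dimensions are solved completely in the class of tempered distributions. The cross-Wigner functions of spherical waves with two arbitrary energies and angular momenta are found as finite sums of Bessel functions. Every solution is shown to have a unique convergent expansion in these functions. A special case is the phase-space Rayleigh expansion, which for $d=2$ reduces to the Jacobi-Anger expansion of Jóźwiak and Tosiek. The expansion is then extended to bound and scattering states in a Coulomb field, and the interbasis expansions of the 2D hydrogen atom are obtained. Finally, the non-negative solutions are determined. For a free particle they are exactly the incoherent mixtures of plane waves. In a Coulomb field of non-zero strength there are none.
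\end{abstract}

\section{Introduction}

In phase space quantum mechanics \cite{ZFC,Folland} a state is described by its Wigner function, and observables are multiplied by means of the Moyal product `$\star$'. Stationary states are found from star-eigenvalue equations. A Wigner function is quadratic in the state, so a superposition is not a linear combination of Wigner functions alone. One also needs cross-Wigner functions, whose left and right eigenvalues may differ \cite{CUZ}.

Jóźwiak and Tosiek \cite{JT} carried out this programme for a free particle in a plane. Working in a special Darboux chart, they found cross-Wigner functions $W_{Emm'}$ with one energy and two angular momenta. They expanded the Wigner function of a plane wave in these functions, and so obtained a phase-space form of the Jacobi-Anger expansion. They did not examine the convergence of the series, nor whether other solutions can be expanded in the same way. They asked whether the Rayleigh expansion and the interbasis expansions of the 2D hydrogen atom have similar counterparts.

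In the present article we answer both parts of this question. For a free particle in any dimension $d\geq2$, and for any two positive energies, we find all tempered solutions of the star-eigenvalue equations (Section 3). We calculate the cross-Wigner functions of spherical waves in closed form (Section 4). We prove that every solution is a series in these functions and determine exactly which coefficients occur. The Rayleigh expansion is one such series (Section 5). Section 6 treats the Coulomb field.

In Section 7 we prove a converse which is specific to phase space: the Rayleigh series and their mixtures are the only series with a non-negative sum. We also prove that a Coulomb field, however weak, leaves no non-negative Wigner function of fixed energy, pure or mixed.

Several ingredients are known. The 1D free equation was solved in \cite{KW}. The diagonal functions for $d=2$ were found in \cite{DVWS1,SDV}, and those of $s$ waves for every $d$ in \cite{DVWS2}. Describing a wave of fixed frequency by pairs of directions around their bisector is an idea from optics \cite{WAF,Alonso}. The passage from star-eigenvalue equations to operator equations is standard \cite{Folland,dGL}, and we use it in place of the Fedosov construction employed in \cite{JT}. The expansion coefficients for Coulomb wave functions are known \cite{Gordon,MPST}, and Wigner functions of 3D hydrogen were calculated in \cite{PMW}. Non-negativity of pure states is settled by Hudson's theorem and its extensions \cite{Hudson,SC,Janssen}, which do not cover mixed states \cite{MKC,Cerf}. To our knowledge, the closed formulas for general angular momenta and unequal energies, the complete phase-space expansions and the two results on non-negativity are new.

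\section{The Wigner functions of a particle in $d$ dimensions}

Consider a particle of mass $M$ with phase space $\mathbb{R}^{2d}\ni(\br,\bp)$, where $d\geq2$. The length of a vector $\bp$ is written $p$ and its direction $\hat\bp$. The unit sphere in $\mathbb{R}^d$ is $\Sph$, its surface measure is $\dd\omega$, and $\nu:=(d-1)/2$. Our convention for the Moyal product is
\be\label{bopp}
\br\star W=\Big(\br+\tfrac{i\hbar}{2}\nabla_{\bp}\Big)W,\qquad
\bp\star W=\Big(\bp-\tfrac{i\hbar}{2}\nabla_{\br}\Big)W,
\ee
with the opposite signs of $i$ for multiplication from the right. For a Hamilton function $H$ we study the system
\be\label{sys}
H\star W=EW,\qquad W\star H=E'W .
\ee

Every tempered distribution $W$ can be written uniquely in each of the forms
\be\label{chord}
W(\br,\bp)=\frac{1}{(\pi\hbar)^d}\int\dd\bq\,e^{2i\bq\cdot\br/\hbar}K(\bp+\bq,\bp-\bq)
=\frac{1}{(\pi\hbar)^d}\int\dd\bz\,e^{-2i\bp\cdot\bz/\hbar}\widetilde K(\br+\bz,\br-\bz).
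\ee
We call $K(\bu,\bv)$ the momentum kernel and $\widetilde K(\bx,\by)$ the position kernel of $W$. They are Fourier transforms of each other. Both maps in \eqref{chord} are automorphisms of the Schwartz space $\mathcal S$ and of its dual $\mathcal S'$. By \eqref{bopp}, the basic products act on the kernels as follows:
\be\label{dict}
\begin{array}{c|cccc}
 & \bp\star W & W\star\bp & \br\star W & W\star\br\\ \hline
K & \bu & \bv & i\hbar\nabla_{\bu} & -i\hbar\nabla_{\bv}\\
\widetilde K & -i\hbar\nabla_{\bx} & i\hbar\nabla_{\by} & \bx & \by
\end{array}
\ee
We also use two standard facts \cite{Folland,GBV}, valid for $W_1\in\mathcal S'$ and $W_2\in\mathcal S$. The product $W_1\star W_2$ has the momentum kernel
\be\label{comp}
(2\pi\hbar)^{-d}\int\dd\mathbf{w}\,K_1(\bu,\mathbf{w})K_2(\mathbf{w},\bv),
\ee
and
\be\label{planch}
\int\dd\br\,\dd\bp\,W_1\overline{W_2}=(2\pi\hbar)^{-d}\int\dd\bu\,\dd\bv\,K_1\overline{K_2}.
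\ee

The kernel $K=\delta(\bu-\bu_0)\delta(\bv-\bv_0)$ gives the cross-Wigner function of two plane waves,
\be\label{plane}
W_{\bu_0,\bv_0}=\frac{1}{(2\pi\hbar)^d}\,e^{i(\bu_0-\bv_0)\cdot\br/\hbar}\,\delta\Big(\bp-\frac{\bu_0+\bv_0}{2}\Big).
\ee

Finally, $\{Y_a\}$ is an orthonormal basis of spherical harmonics on $\Sph$, and $l_a$ is the degree of $Y_a$. Each $Y_a$ is regarded as a homogeneous polynomial. A function on $\Sph\times\Sph$ is smooth exactly when its coefficients in the basis $Y_a\otimes\overline{Y_b}$ decrease faster than any power of $1+l_a+l_b$. By duality, distributions correspond to coefficients of at most polynomial growth.

\section{Wigner functions of eigenstates of energy and angular momentum}

\subsection{Star-eigenvalue equations for the Hamiltonian and angular momentum}

Let $H=p^2/2M$ and $E,E'>0$. Put $k=\sqrt{2ME}$ and $k'=\sqrt{2ME'}$. By \eqref{dict}, the system \eqref{sys} reads
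\[
(u^2-k^2)K=0,\qquad (v^2-k'^2)K=0 .
\]
Thus $K$ is supported in $k\Sph\times k'\Sph$. Near this set, $u^2-k^2$, $v^2-k'^2$, $\hat\bu$ and $\hat\bv$ are coordinates. A distribution annihilated by a coordinate $t$ is $\delta(t)$ times a distribution in the remaining coordinates. Applying this twice, we obtain
\[
K(\bu,\bv)=\iint\dd\omega\,\dd\omega'\,\cA(\omega,\omega')\,\delta(\bu-k\omega)\,\delta(\bv-k'\omega')
\]
with a unique distribution $\cA$ on $\Sph\times\Sph$. Conversely, every such $K$ solves the equations. Therefore \emph{the tempered solutions of \eqref{sys} are in one-to-one correspondence with the distributions $\cA$ on $\Sph\times\Sph$, through}
\be\label{general}
W[\cA]:=\iint\dd\omega\,\dd\omega'\,\cA(\omega,\omega')\,W_{k\omega,k'\omega'} .
\ee
We call $\cA$ the amplitude of the solution.

Let us evaluate \eqref{general}. The relations $\bp+\bq=k\omega$ and $\bp-\bq=k'\omega'$ describe a triangle with sides $k$, $k'$ and $2p$. Hence $W[\cA]$ is supported in the closure of the shell
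\be\label{shell}
|k-k'|<2p<k+k'.
\ee
Inside the shell $\bq=s\hat\bp+\varrho\eta$, where $\eta$ is a unit vector orthogonal to $\bp$ and
\be\label{srho}
s=\frac{k^2-k'^2}{4p},\qquad \varrho=\sqrt{k^2-(p+s)^2}.
\ee
Define $\theta,\theta'\in(0,\pi)$ by $k\cos\theta=p+s$ and $k'\cos\theta'=p-s$. Then
\be\label{ends}
\omega=\hat\bp\cos\theta+\eta\sin\theta,\qquad \omega'=\hat\bp\cos\theta'-\eta\sin\theta' .
\ee
In Appendix A we show that
\be\label{jac}
\dd\omega\,\dd\omega'=2^{d-1}(kk')^{2-d}\varrho^{d-3}p^{-1}\,\dd\bp\,\dd\eta .
\ee
Insert \eqref{plane} and \eqref{jac} into \eqref{general}. For bounded $\cA$ the result is a locally integrable function, equal in the shell to
\be\label{master}
W[\cA]=\frac{\varrho^{d-3}\,e^{i(E-E')T/\hbar}}{2p\,(\pi\hbar)^d(kk')^{d-2}}\int_{S^{d-2}}\dd\eta\;e^{2i\varrho\,\eta\cdot\br/\hbar}\,\cA(\omega,\omega').
\ee
Here $T=M\,\br\cdot\bp/p^2$ is the time variable of \cite{JT}. For $d=2$ the integral is a sum over two points.

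Now let $L_{ij}=r_ip_j-r_jp_i$ and $\Lambda=\sum_{i<j}L_{ij}\star L_{ij}$. By \eqref{dict}, left multiplication by $L_{ij}$ acts on $\cA$ as the rotation generator $-i\hbar(\omega_i\partial_j-\omega_j\partial_i)$. Right multiplication acts as the complex conjugate operator in $\omega'$. So $\Lambda$ acts as $-\hbar^2$ times the spherical Laplacian, in $\omega$ from the left and in $\omega'$ from the right.

Expanding $\cA$ in harmonics, we see that the only left and right eigenvalues of $\Lambda$ are $\hbar^2l(l+d-2)$ and $\hbar^2l'(l'+d-2)$, with integers $l,l'\geq0$. The joint eigenspace is spanned by the functions
\be\label{Wab}
W_{Ea,E'b}:=W\big[Y_a\otimes\overline{Y_b}\big],\qquad l_a=l,\quad l_b=l' .
\ee

\subsection{Quantisation of the magnetic quantum number}

We used neither positivity nor normalisation to quantise the angular momentum. In \cite{JT}, by contrast, a solution $W_{Em}$ appears for every real $m$, and non-integer values are rejected by additional conditions. Let us locate the difference.

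Take $d=2$, $E=E'$ and $L=L_{12}$. Let $\alpha,\alpha'$ be the polar angles of $\omega,\omega'$. The function $W_{Em}$ of \cite{JT} is \eqref{master} with $\cA=e^{im(\alpha-\alpha')}/2\pi$, where $\alpha-\alpha'$ is taken in $(-\pi,\pi)$; see \eqref{two} below. This amplitude jumps by $-i\sin(\pi m)/\pi$ at $\alpha-\alpha'=\pi$. Hence, on the torus,
\[
-i\hbar\,\partial_\alpha\cA=m\hbar\,\cA-\frac{\hbar\sin\pi m}{\pi}\,\delta(\alpha-\alpha'-\pi).
\]
Substituting into \eqref{general}, we obtain
\be\label{defect}
L\star W_{Em}-m\hbar\,W_{Em}=-\frac{\sin\pi m}{2\pi^2\hbar}\,J_0\Big(\frac{2kr}{\hbar}\Big)\,\delta(\bp).
\ee
Thus for $m\notin\mathbb{Z}$ the star-eigenvalue equation itself fails. It fails only on the set $\bp=0$, which the chart of \cite{JT} omits.

Positivity of the position marginal, tested numerically in \cite{JT}, does not exclude every non-integer $m$. For $m=1/2$ and $z=2kr/\hbar$, this marginal is a positive multiple of
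\[
\int_0^{\pi/2}\dd\theta\,\cos\theta\,J_0(z\sin\theta)=\frac1z\int_0^z\dd t\,J_0(t),
\]
which is positive for all $z>0$ \cite{Cooke}.

\section{Cross-Wigner functions of eigenstates of energy and angular momentum}

For fixed $\bp$, the product $Y_a(\omega)\overline{Y_b(\omega')}$ with the arguments \eqref{ends} is a polynomial in $\eta\in\bp^\perp\simeq\mathbb{R}^{d-1}$. Its degree is at most $l_a+l_b$. Let $Q_n$ be its homogeneous part of degree $n$. Put
\[
\bz=\frac{2\varrho}{\hbar}\big(\br-(\br\cdot\hat\bp)\hat\bp\big),\qquad
t=|\bz|=\frac{2\varrho\,|L|}{\hbar p},\qquad |L|^2=\sum_{i<j}L_{ij}^2 .
\]
The integral in \eqref{master} is calculated in Appendix B. \emph{In the shell \eqref{shell} we obtain}
\be\label{closed}
W_{Ea,E'b}=\frac{(2\pi)^{\nu}\varrho^{d-3}e^{i(E-E')T/\hbar}}{2p\,(\pi\hbar)^d(kk')^{d-2}}
\sum_{n=0}^{l_a+l_b}\sum_{j=0}^{\lfloor n/2\rfloor}\frac{i^n(-1)^j}{2^jj!}\,(\Delta^jQ_n)(\bz)\,
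\frac{J_{\nu-1+n-j}(t)}{t^{\nu-1+n-j}},
\ee
\emph{and outside the shell the function vanishes.} Here $\Delta$ is the Laplacian on $\bp^\perp$.

For $d=2$ take $Y_m=e^{im\alpha}/\sqrt{2\pi}$, and let $\chi$ be the polar angle of $\bp$. The two values of $\eta$ give $\alpha=\chi\pm\theta$, $\alpha'=\chi\mp\theta'$ and $\eta\cdot\br=\mp L/p$. Hence
\be\label{two}
W_{Em,E'm'}=\frac{e^{i(E-E')T/\hbar}\,e^{i(m-m')\chi}}{2\pi^3\hbar^2p\varrho}\,
\cos\Big(\frac{2\varrho L}{\hbar p}-m\theta-m'\theta'\Big).
\ee
For $E=E'$ we have $p\varrho=2M\sqrt{H(E-H)}$ and $\theta=\theta'=\arccos\sqrt{H/E}$. Then \eqref{two} is the function $W_{Emm'}$ of \cite{JT}, with the constant $1/(4\pi^3M\hbar^2)$ found there.

For $d=3$ let $R$ be a rotation which takes $\mathbf e_3$ to $\hat\bp$ and $\mathbf e_1$ to $\hat\bz$. Write $Y_{lm}(R\omega)=\sum_\mu U^l_{m\mu}Y_{l\mu}(\omega)$, so that $U^l$ is the complex conjugate of the Wigner matrix $D^l(R)$. In the rotated frame, $\omega$ and $\omega'$ have the spherical angles $(\theta,\varphi)$ and $(\theta',\varphi+\pi)$. Since $\int_0^{2\pi}\dd\varphi\,e^{it\cos\varphi+in\varphi}=2\pi i^nJ_n(t)$, formula \eqref{master} gives
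\be\label{three}
W_{Elm,E'l'm'}=\frac{e^{i(E-E')T/\hbar}}{\pi^2\hbar^3kk'p}\sum_{\mu=-l}^{l}\sum_{\mu'=-l'}^{l'}
i^{\mu+\mu'}\,U^l_{m\mu}\overline{U^{l'}_{m'\mu'}}\;Y_{l\mu}(\theta,0)\,Y_{l'\mu'}(\theta',0)\,J_{\mu-\mu'}(t).
\ee

It remains to find the normalisation. For $f\in C_c^\infty((0,\infty)^2)$ put
\[
W^f_{ab}:=\iint\dd E\,\dd E'\,f(E,E')\,W_{Ea,E'b}.
\]
Since $\dd\bu=Mu^{d-2}\,\dd H\,\dd\omega$, its momentum kernel is
\be\label{smear}
\frac{f\big(H(\bu),H(\bv)\big)\,Y_a(\hat\bu)\,\overline{Y_b(\hat\bv)}}{M^2(uv)^{d-2}} .
\ee
This kernel is smooth and compactly supported, so $W^f_{ab}\in\mathcal S$. Apply \eqref{comp} to $W_{Ea,E'b}\star W^f_{ce}$. The integral over $\mathbf w$ sets $H(\mathbf w)=E'$ and produces $\delta_{bc}$. The outcome is the relation
\be\label{norm}
W_{Ea,E'b}\star W_{\widetilde Ec,\widetilde E'e}=\frac{\delta(E'-\widetilde E)\,\delta_{bc}}{(2\pi\hbar)^dMk'^{\,d-2}}\;W_{Ea,\widetilde E'e}
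\ee
integrated against $f(\widetilde E,\widetilde E')$. For $d=2$, $E=E'$ and $\widetilde E=\widetilde E'$ it is the normalisation condition of \cite{JT}.

\section{Phase space representation of Rayleigh expansion}

Let $W=W[\cA]$ be any tempered solution, and put $C_{ab}=\iint\cA\;\overline{Y_a}\otimes Y_b$. These numbers grow at most polynomially. By \eqref{planch} and \eqref{smear} they can be read off in phase space:
\be\label{coef}
C_{ab}=(2\pi\hbar)^dM^2(kk')^{d-2}\int\dd\br\,\dd\bp\;W\,\overline{W^f_{ab}},
\ee
where $f$ is any test function with $f(E,E')=1$.

For $\Phi\in\mathcal S$, the function $(\omega,\omega')\mapsto\int W_{k\omega,k'\omega'}\Phi$ is smooth by \eqref{plane}. Its integral against $Y_a\otimes\overline{Y_b}$ equals $\int W_{Ea,E'b}\Phi$, which therefore decreases faster than any power of $1+l_a+l_b$. Pairing this smooth function with $\cA$ gives
\be\label{series}
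W=\sum_{a,b}C_{ab}\,W_{Ea,E'b}.
\ee
Conversely, any coefficients of polynomial growth define a distribution $\cA$. Moreover, if a series \eqref{series} converges in $\mathcal S'$, its sum solves \eqref{sys} and its coefficients are given by \eqref{coef}. We have proved the following.

\emph{The tempered solutions of the free system \eqref{sys} are exactly the series \eqref{series} with coefficients of at most polynomial growth. The coefficients are unique. On every test function the series converges absolutely, and the error of truncation at $l_a,l_b\leq N$ is $O(N^{-j})$ for every $j$.}

Now take $\bn,\bn'\in\Sph$, and let $\cA$ be the Dirac measure at $(\bn,\bn')$. We arrive at the phase-space Rayleigh expansion
\be\label{rayleigh}
\frac{e^{i(k\bn-k'\bn')\cdot\br/\hbar}}{(2\pi\hbar)^d}\,\delta\Big(\bp-\frac{k\bn+k'\bn'}{2}\Big)
=\sum_{a,b}\overline{Y_a(\bn)}\,Y_b(\bn')\,W_{Ea,E'b},
\ee
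whose terms are given by \eqref{closed}. For a single plane wave along the third axis of $\mathbb{R}^3$ it reads
\be
\frac{\delta(\bp-k\mathbf e_3)}{(2\pi\hbar)^3}=\frac{1}{4\pi}\sum_{l,l'=0}^\infty\sqrt{(2l+1)(2l'+1)}\;W_{El0,El'0}.
\ee

For $d=2$, $E=E'$ and $\bn=\bn'$ with polar angle $\chi_0$, the coefficients are $e^{-i(m-m')\chi_0}/2\pi$. This is the Jacobi-Anger expansion of \cite{JT}. It does not hold pointwise. Indeed, by \eqref{two} its diagonal terms are proportional to $\cos(c-2m\theta)$, with $c$ independent of $m$ and $0<\theta<\pi/2$. They do not tend to zero at any point with $0<H<E$.

In Hilbert-space quantum mechanics a plane wave is expanded in the spherical waves
\be\label{hilb}
\frac{1}{(2\pi\hbar)^{d/2}}\int\dd\omega\,Y_a(\omega)\,e^{ik\omega\cdot\bx/\hbar}
=\frac{i^{l_a}}{\hbar^{d/2}}\,\frac{J_{l_a+d/2-1}(kx/\hbar)}{(kx/\hbar)^{d/2-1}}\,Y_a(\hat\bx).
\ee
The position kernel of $W_{Ea,E'b}$ is one such wave times the complex conjugate of another. Thus \eqref{rayleigh} agrees with the usual Rayleigh expansion.

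\section{Phase space representation of interbasis expansions of the hydrogen atom}

\subsection{Star-eigenvalue equations for the Coulomb Hamiltonian}

Let $H=p^2/2M-Z/r$, with $Z$ of either sign and $E,E'$ real. The function $1/r$ does not multiply all tempered distributions, so a class of solutions must be chosen. We call $W$ \emph{admissible} if $\widetilde K$ is continuous and polynomially bounded. Then $r^{-1}\star W$ and $W\star r^{-1}$ have the locally integrable kernels $\widetilde K/x$ and $\widetilde K/y$. For $Z=0$ nothing is lost: every solution \eqref{general} is admissible, because its momentum kernel has compact support.

Put $\varepsilon=2ME/\hbar^2$, $\varepsilon'=2ME'/\hbar^2$ and $\beta=2MZ/\hbar^2$. The system \eqref{sys} becomes
\be\label{coul}
\Big(\Delta_{\bx}+\varepsilon+\frac\beta x\Big)\widetilde K=0,\qquad
\Big(\Delta_{\by}+\varepsilon'+\frac\beta y\Big)\widetilde K=0 .
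\ee
By continuity, the first equation holds for each fixed $\by$ and the second for each fixed $\bx$.

Let $\psi(\bx)$ be a continuous solution of the first equation. Its component $\int\dd\omega\,\psi(x\omega)\overline{Y_a(\omega)}$ is bounded at $x=0$ and solves the radial equation of order $l=l_a$. That equation has the exponents $l$ and $2-d-l$, with a logarithm when they coincide. So the component is a multiple of the regular solution
\be\label{frob}
R_{El}(x)=x^l\sum_{j\geq0}c_jx^j,\qquad c_0=1,\quad c_1=-\frac{\beta}{2l+d-1},\quad c_2=-\frac{\beta c_1+\varepsilon}{2(2l+d)} .
\ee
For $E\neq0$ and $\kappa=\sqrt{-\varepsilon}$ it equals $x^le^{-\kappa x}\,{}_1F_1(l+\nu-\beta/2\kappa;\,2l+2\nu;\,2\kappa x)$.

We call the pair $(E,a)$ allowed if $R_{El_a}$ is polynomially bounded. By the asymptotics of ${}_1F_1$ \cite[Sec.~13.7]{DLMF}, all pairs with $E>0$ are allowed. A pair with $E<0$ is allowed exactly when $Z>0$ and
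\be
E=E_N:=-\frac{MZ^2}{2\hbar^2(N+\nu)^2},\qquad l_a\leq N,\quad N=0,1,2,\dots
\ee
Fix non-zero constants $g_{El}$ and put $\psi_{Ea}=g_{El_a}R_{El_a}(x)Y_a(\hat\bx)$. This function is locally Lipschitz, so it solves the equation as a distribution also at the origin. For allowed pairs let $W^Z_{Ea,E'b}$ be the function with the position kernel $\psi_{Ea}(\bx)\overline{\psi_{E'b}(\by)}$.

Consider an admissible solution. The component of $\widetilde K$ along $Y_a(\hat\bx)\overline{Y_b(\hat\by)}$ solves a radial equation in each variable. It is therefore a constant times $R_{El_a}(x)R_{E'l_b}(y)$. It is also bounded by a polynomial in $x+y$ which does not depend on $a,b$. Hence it vanishes unless both pairs are allowed.

The spherical Laplacians in $\hat\bx$ and $\hat\by$ preserve $\mathcal S$. So the components of a test function are $O\big((1+l_a+l_b)^{-j}(1+x+y)^{-j}\big)$ for every $j$. Parseval's identity on $\Sph\times\Sph$, integrated over $x$ and $y$, gives the following result.

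\emph{Every admissible solution of the Coulomb system has a unique expansion over the allowed pairs,}
\be\label{cseries}
W=\sum_{a,b}C_{ab}\,W^Z_{Ea,E'b}.
\ee
\emph{It converges on every test function absolutely and faster than any power of the truncation order. If $E,E'<0$, the sum is finite.}

As an example let $E,E'>0$ and $\gamma=MZ/\hbar k$. The Rutherford wave
\[
\psi_{k\bn}(\bx)=(2\pi\hbar)^{-d/2}e^{ik\bn\cdot\bx/\hbar}\,{}_1F_1\big(i\gamma;\,\nu;\,ik(x-\bn\cdot\bx)/\hbar\big)
\]
is bounded and locally Lipschitz. It solves the first equation \eqref{coul}, which reduces to Kummer's equation in the variable $x-\bn\cdot\bx$.

In the power series of $\psi_{k\bn}$, the coefficient of $x^l$ is a polynomial of degree $l$ in $\bn\cdot\hat\bx$. Only its leading term contributes to harmonics of degree $l$. This term is that of the plane wave multiplied by ${}_2F_1(-l,i\gamma;\nu;1)=(\nu-i\gamma)_l/(\nu)_l$. In view of \eqref{hilb} we choose
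\be\label{gl}
g_{El}=\frac{2\,(ik/2\hbar)^l}{(2\hbar)^{d/2}\,\Gamma(l+d/2)}\;\frac{(\nu-i\gamma)_l}{(\nu)_l}.
\ee
The solution with the kernel $\psi_{k\bn}(\bx)\overline{\psi_{k'\bn'}(\by)}$ is then
\be\label{ruth}
W^Z_{k\bn,k'\bn'}=\sum_{a,b}\overline{Y_a(\bn)}\,Y_b(\bn')\,W^Z_{Ea,E'b}.
\ee
This is the phase-space form of Gordon's expansion \cite{Gordon}. For $Z=0$ it is \eqref{rayleigh}.

\subsection{Parabolic and elliptic bases of the 2D hydrogen atom}

Let $d=2$ and $E,E'\neq0$. The functions $W^Z_{Em,E'm'}$ form the polar basis. The Runge-Lenz vector has the components
\[
B_1=\frac{p_2L}{M}-\frac{Zr_1}{r},\qquad B_2=-\frac{p_1L}{M}-\frac{Zr_2}{r}.
\]
In Appendix C we show that, for a suitable choice of the constants $g_{El}$,
\be\label{ladder}
B_1\star W^Z_{Em,E'm'}=\tfrac12\big(\alpha_mW^Z_{E\,m+1,E'm'}+\alpha_{m-1}W^Z_{E\,m-1,E'm'}\big),
\qquad \alpha_m=\sqrt{Z^2+\frac{(2m+1)^2\hbar^2E}{2M}} .
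\ee

The other separable bases \cite{MPST} consist of eigenstates of $B^\lambda=B_1+\lambda\,L\star L$. They are parabolic for $\lambda=0$ and elliptic for $\lambda\neq0$. Let an admissible solution of \eqref{sys} satisfy also
\[
B^\lambda\star W=\sigma W,\qquad W\star B^\lambda=\sigma'W .
\]
Comparing angular components in \eqref{cseries}, we find
\be\label{rec}
\alpha_mC_{m+1,m'}+\alpha_{m-1}C_{m-1,m'}=2\big(\sigma-\lambda\hbar^2m^2\big)C_{mm'} .
\ee
The same recurrence holds in $m'$, with $E'$ and $\sigma'$. For $E,E'>0$ all $\alpha_m$ are positive, so the whole expansion is fixed by the four coefficients with $m,m'\in\{0,1\}$.

For $E=E_N$ we have
\[
\alpha_m=\frac{Z}{N+\frac12}\sqrt{(N-m)(N+m+1)} .
\]
Then \eqref{rec} is the eigenvalue problem for a real symmetric tridiagonal matrix of size $2N+1$, with non-zero off-diagonal entries. Its eigenvalues are simple. Hence for bound states $W$ exists exactly when $\sigma$ and $\sigma'$ are eigenvalues, and it is unique up to a factor. The matrix $C_{mm'}$ is the outer product of the two eigenvectors.

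For $\lambda=0$ the tridiagonal matrix is a multiple of the spin-$N$ matrix $J_x$. So $\sigma=Z\mu/(N+\frac12)$ with an integer $|\mu|\leq N$, and the eigenvectors are columns of Wigner's matrix $d^N(\pi/2)$. The parabolic cross-Wigner functions are therefore
\be\label{par}
W^{\mathrm{par}}_{N\mu,N'\mu'}=\sum_{m=-N}^{N}\sum_{m'=-N'}^{N'}d^N_{m\mu}\Big(\frac\pi2\Big)\,d^{N'}_{m'\mu'}\Big(\frac\pi2\Big)\,W^Z_{E_Nm,E_{N'}m'} .
\ee

The terms of \eqref{par} reduce to one integral, by the method used for $d=3$ in \cite{PMW}. Each $\psi_{E_Nm}$ is a polynomial in $\bx$ and $x$, multiplied by $e^{-\kappa x}$. So each term arises from the function $G$ with the position kernel $e^{-\kappa x-\kappa'y}$, by finitely many derivatives in $\kappa,\kappa'$ and star-multiplications by components of $\br$. The momentum kernel of $G$ is
\[
\hbar^4\kappa\kappa'\,(u^2+\hbar^2\kappa^2)^{-3/2}(v^2+\hbar^2\kappa'^2)^{-3/2}.
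\]
We join the denominators with a Feynman parameter $\tau$ and use
\[
\int\dd\bq\,\frac{e^{i\bq\cdot\bz}}{(q^2+D^2)^{3}}=\pi\Big(\frac{z}{2D}\Big)^2K_2(Dz),
\]
where $K_2$ is the Macdonald function. With $D^2=\hbar^2[\tau\kappa^2+(1-\tau)\kappa'^2]+4\tau(1-\tau)p^2$, this gives
\be
G=\frac{8\kappa\kappa'r^2}{\pi^2}\int_0^1\dd\tau\,\sqrt{\tau(1-\tau)}\;e^{2i(1-2\tau)\bp\cdot\br/\hbar}\,\frac{K_2(2Dr/\hbar)}{D^2}.
\ee

\section{Non-negative Wigner functions of fixed energy}

The terms of \eqref{rayleigh} oscillate, yet for $k\bn=k'\bn'$ their sum is non-negative. Let us find all solutions with this property, for any $d\geq2$. We assume only that $W\neq0$ is non-negative as a distribution, and hence is a measure. No purity assumption is made. Since $W$ is real, complex conjugation of \eqref{sys} gives $E=E'$.

\subsection{The free particle}

Let $Z=0$, $E>0$, and let $W\geq0$ be a tempered solution. Adding the two equations \eqref{sys}, we get
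\be\label{real}
\frac{\hbar^2}{4}\Delta_{\br}W=(p^2-k^2)W .
\ee
For a non-negative $g\in C_c^\infty(\mathbb{R}^d)$ put $W_g(\br)=\int\dd\bp\,W(\br,\bp)g(\bp)$. This is a non-negative tempered measure.

Suppose first that $g$ is supported in the open ball $p<k$. On the support of $K(\bp+\bq,\bp-\bq)$ we have $q^2=k^2-p^2$. By \eqref{chord}, the Fourier transform of $W_g$ therefore vanishes near the origin.

There are strictly positive functions $h\in\mathcal S$ whose Fourier transforms have arbitrarily small support around the origin. One may take the convolution of a Gaussian with $|h_1|^2$, where $h_1\neq0$ has a smooth Fourier transform of small support. For such an $h$ we have $\int hW_g=0$, and so $W_g=0$. Thus $W$ vanishes for $p<k$. By \eqref{shell} it also vanishes for $p>k$.

The measure $W$ is thus carried by the set $p=k$, and the right-hand side of \eqref{real} is zero. For every $g\geq0$, the distribution $W_g$ is then non-negative and harmonic on $\mathbb{R}^d$. By Weyl's lemma and Liouville's theorem it is constant. So $W$ does not depend on $\br$, and we reach the following conclusion.

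\emph{A tempered solution of the free system \eqref{sys} with $E=E'>0$ is non-negative if and only if, for a finite non-negative measure $\mu$ on $\Sph$,}
\be\label{hudson}
W=\int\dd\mu(\bn)\,\frac{\delta(\bp-k\bn)}{(2\pi\hbar)^d},
\qquad\text{that is,}\qquad
C_{ab}=\int\dd\mu(\bn)\,\overline{Y_a(\bn)}\,Y_b(\bn).
\ee

The Rayleigh coefficients are thus singled out by positivity alone: they generate the extreme rays of the cone of non-negative solutions.

The sum $\sum_{l_a=l}|Y_a|^2$ is a positive constant on $\Sph$. Hence \eqref{hudson} implies $\sum_{l_a=l}C_{aa}>0$ for every $l$. In particular, a state of fixed energy in which even one value of $l$ is missing has a Wigner function with a negative part.

\subsection{The Coulomb field}

Let $Z\neq0$, let $E$ be any real number, and let $W\geq0$ be an admissible solution. We show that positivity would smooth out the cusp \cite{Kato} which Coulomb solutions have at the origin.

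The sum of the two equations \eqref{coul} is elliptic in $(\bx,\by)$. So $\widetilde K$ is smooth wherever $\bx\neq0$ and $\by\neq0$. Put
\[
F_{\br}(\bz)=\widetilde K(\br+\bz,\br-\bz).
\]
An average of $F_{\br}$ over $\br$ with a non-negative test function is continuous in $\bz$. By \eqref{chord} it has a non-negative Fourier transform, so it is positive definite. Letting the test function concentrate at a point, we see that each $F_{\br}$ is positive definite. By Bochner's theorem,
\be\label{boch}
F_{\br}(\bz)=\int\dd\mu_{\br}(\bp)\,e^{2i\bp\cdot\bz/\hbar}
\ee
with a finite non-negative measure $\mu_{\br}$.

For $\br\neq0$ the function $F_{\br}$ is smooth near $\bz=0$. If a characteristic function has a derivative of even order at zero, the corresponding moment is finite and is given by that derivative \cite[Sec.~2.3]{Lukacs}. Apply this along each coordinate axis. All absolute moments of $\mu_{\br}$ are then finite and locally bounded in $\br\neq0$. By \eqref{boch}, $F_{\br}$ is smooth on the whole of $\mathbb{R}^d$. Each of its derivatives is bounded uniformly in $\bz$ and locally uniformly in $\br\neq0$.

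Now take $g\in C_c^\infty(\mathbb{R}^d\setminus\{0\})$ and put
\be
\psi(\bx)=\int\dd\by\,\widetilde K(\bx,\by)\,g(\by)=2^d\int\dd\br\,F_{\br}(\bx-\br)\,g(2\br-\bx).
\ee
For small $\bx$, the variable $\br$ stays in a compact set which does not contain $0$. We may therefore differentiate under the integral sign any number of times. Thus $\psi$ is smooth near $\bx=0$.

It follows that the component $\int\dd\omega\,\psi(x\omega)\overline{Y_a(\omega)}$ is smooth for small real $x$ of both signs. It has the parity $(-1)^{l_a}$, so its Taylor series contains no term $x^{l_a+1}$.

On the other hand, $\psi$ is a continuous solution of the first equation \eqref{coul}. For $x>0$ the same component is therefore a multiple of $R_{El_a}$. By \eqref{frob}, $R_{El_a}$ does contain the term $x^{l_a+1}$, since $\beta\neq0$. Hence every component vanishes and $\psi=0$. As $g$ was arbitrary and $\widetilde K$ is continuous, $W=0$. We have proved the following.

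\emph{For $Z\neq0$, no non-zero admissible solution of the Coulomb system \eqref{sys} is non-negative, at any energy and in any dimension $d\geq2$.}

This covers every mixed state within a bound level. It also covers every mixture of Rutherford waves of one energy, including the isotropic one.

\section{Conclusions}

The phase-space Jacobi-Anger expansion of \cite{JT} is a special case of the series \eqref{series}, which represents every tempered solution for any dimension $d\geq2$ and any two positive energies. Its terms are known in closed form and its coefficients are unique. The angular momentum is quantised by the star-eigenvalue equations alone, once the set $\bp=0$ is retained.

Both expansions named in the question of \cite{JT} exist in phase space. They are given by \eqref{rayleigh} and by \eqref{ruth}, \eqref{rec} and \eqref{par}. Among all the free and Coulomb solutions considered, only mixtures of free plane waves are non-negative.

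Two problems are left open for the continuous spectrum with $Z\neq0$. We have no closed formula like \eqref{closed} for the functions $W^Z_{Ea,E'b}$. We have also not characterised the coefficients $C_{ab}$ for which the sum \eqref{cseries} is admissible.

\appendix

\section{Calculation of the measure $\dd\omega\,\dd\omega'$}

Collinear pairs $(\omega,\omega')$ form a null set. On non-collinear pairs $(\bu,\bv)$, both $(E,E',\omega,\omega')$ and $(E,E',\bp,\eta)$ are smooth coordinates. In the first system
\[
\dd\bu\,\dd\bv=M^2(kk')^{d-2}\,\dd E\,\dd E'\,\dd\omega\,\dd\omega' .
\]
In the second, $\dd\bu\,\dd\bv=2^d\,\dd\bp\,\dd\bq$ and $\dd\bq=\varrho^{d-2}\,\dd s\,\dd\varrho\,\dd\eta$. Moreover,
\[
2ME=(p+s)^2+\varrho^2,\qquad 2ME'=(p-s)^2+\varrho^2,\qquad
\frac{\partial(E,E')}{\partial(s,\varrho)}=\frac{2p\varrho}{M^2}.
\]
Therefore
\[
\dd\bu\,\dd\bv=2^{d-1}M^2\varrho^{d-3}p^{-1}\,\dd E\,\dd E'\,\dd\bp\,\dd\eta .
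\]
Comparing the two smooth densities at fixed $E$ and $E'$ gives \eqref{jac}.

\section{Calculation of the integral over $\eta$}

For $\bz\in\mathbb{R}^{d-1}$ and $t=|\bz|$ we have
\[
F(t):=\int_{S^{d-2}}\dd\eta\,e^{i\bz\cdot\eta}=(2\pi)^\nu\,t^{1-\nu}J_{\nu-1}(t).
\]
For $d=2$ both sides equal $2\cos t$. Hobson's formula \cite{Hobson} states that, for a homogeneous polynomial $Q_n$ of degree $n$ and a smooth radial function $F$,
\[
Q_n(\nabla)F=\sum_{j=0}^{\lfloor n/2\rfloor}\frac{(\Delta^jQ_n)(\bz)}{2^jj!}\Big(\frac1t\frac{\dd}{\dd t}\Big)^{n-j}F .
\]
We combine it with the identity $(t^{-1}\dd/\dd t)^m\,t^{-\mu}J_\mu=(-1)^m\,t^{-\mu-m}J_{\mu+m}$. Thus
\[
\int\dd\eta\,Q_n(\eta)\,e^{i\bz\cdot\eta}=(-i)^nQ_n(\nabla)F
=(2\pi)^\nu i^n\sum_{j=0}^{\lfloor n/2\rfloor}\frac{(-1)^j(\Delta^jQ_n)(\bz)}{2^jj!}\,\frac{J_{\nu-1+n-j}(t)}{t^{\nu-1+n-j}} .
\]
Summing over $n$ in \eqref{master} gives \eqref{closed}.

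\section{Calculation of the Moyal product $B_1\star W^Z_{Em,E'm'}$}

Put $B_\pm=B_1\pm iB_2$ and $p_\pm=p_1\pm ip_2$, and let $\varphi$ be the polar angle of $\bx$. Since $p_\pm$ is linear, $p_\pm L=\frac12(p_\pm\star L+L\star p_\pm)$. By \eqref{dict}, left multiplication by $B_\pm$ acts on the $\bx$-dependence of the position kernel as
\be\label{Bpm}
R(x)e^{im\varphi}\;\longmapsto\;-\frac{\hbar^2}{2M}\,e^{i(m\pm1)\varphi}\Big[(1\pm2m)\Big(\frac{\dd}{\dd x}\mp\frac mx\Big)+\beta\Big]R(x).
\ee
The Runge-Lenz vector commutes with $H$ away from the origin. So for $R=R_{E|m|}$ the image solves the radial equation of order $|m\pm1|$. It is bounded at $0$, hence it is a multiple of $R_{E|m\pm1|}$. No term supported at the origin arises, because \eqref{Bpm} involves only one derivative of a locally Lipschitz function.

The multiple is read off from the leading power of $x$, with the help of \eqref{frob}. For $m\geq0$ put $\xi_m=\hbar^2(2m+1)(2m+2)/2M$. Then
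\[
B_+:\;R_{Em}e^{im\varphi}\mapsto\frac{\alpha_m^2}{\xi_m}\,R_{E,m+1}e^{i(m+1)\varphi},\qquad
B_-:\;R_{E,m+1}e^{i(m+1)\varphi}\mapsto\xi_m\,R_{Em}e^{im\varphi}.
\]
Choose $g_{E,m+1}=g_{Em}\alpha_m/\xi_m$ whenever $m+1$ is allowed. For $E>0$ and the same $g_{E0}$, this differs from \eqref{gl} only by phases. With this choice,
\[
B_+\psi_{Em}=\alpha_m\psi_{E,m+1},\qquad B_-\psi_{E,m+1}=\alpha_m\psi_{Em}.
\]
The reflection $\varphi\to-\varphi$ exchanges $B_+$ with $B_-$, and $\alpha_{-m-1}=\alpha_m$. So the same relations hold for negative $m$. For $E=E_N$ the ladder ends, since $\alpha_N=\alpha_{-N-1}=0$. As $B_1=\frac12(B_++B_-)$, formula \eqref{ladder} follows.

\end{document}
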